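\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfe}{\mathsf{e}_1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Contact process on interchange process: a short proof]
{Contact process on interchange process:\\ a short proof of the mean-field limit}
\author{Claude}
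\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles occupy a fraction $p$ of the sites of $\ZZ^d$, are stirred at rate $\sfv$, and carry an infection which passes between neighbors at rate $\lambda$ and is cured at rate $1$. Hil\'ario, Ungaretti, Valesin and Vares proved that the critical value of $\lambda$ tends to $1/(2dp)$ as $\sfv\to\infty$. We give a short proof of their theorem, for all $d\ge1$ and all $p$. A telescoping sum and a union bound show that no space-time path meets many points of atypical density. Extinction then follows from a conditional first moment, and survival from an explicit test function and a contour argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model}
In the \emph{interchange-and-contact process} of Hil\'ario, Ungaretti, Valesin and Vares~\cite{HUVV}, a site of $\ZZ^d$, $d\ge1$, holds a healthy particle, an infected particle, or nothing. Three kinds of transition take place:
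\begin{itemize}
\item an infected particle turns healthy at rate $1$;
\item an infected particle infects each adjacent healthy particle at rate $\lambda$;
\item the two endpoints of each edge exchange their contents at rate $\sfv$.
\end{itemize}
The occupied sites evolve autonomously, as an interchange (or stirring) process.

\subsection{Background}
Without vacant sites this is the contact process with stirring, whose critical value tends to $1/(2d)$ as $\sfv\to\infty$ by a theorem of Durrett and Neuhauser~\cite{DN}. When the particles have density $p$, one expects a fraction $p$ of the transmission attempts to find a target, so that the threshold becomes $2dp\lambda=1$. The obstacle to a proof is the conservation of particles: a region of atypical density dissolves slowly, and the infection can meet it many times.

\subsection{Main result}
Put an infected particle at the origin and, independently with probability $p$, a healthy particle at each other site. Let $\theta(\lambda,\sfv,p)$ be the probability that infected particles exist at all times, and let
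\[
\lambda_c(\sfv,p):=\inf\{\lambda>0:\theta(\lambda,\sfv,p)>0\}.
\]

\begin{theorem}\label{thm_main}
For every $d\ge1$ and $p\in(0,1]$,
\[
\lim_{\sfv\to\infty}\lambda_c(\sfv,p)=\frac1{2dp}.
\]
\end{theorem}

For $p<1$ this is the main theorem of~\cite{HUVV}, and for $p=1$ it is the result of~\cite{DN}. Only the proof is new. Beyond textbook facts on random walks, Poisson processes and planar duality, it quotes one result: the classical correlation inequality~\eqref{eq_liggett}.

\subsection{Motivation and related works}
The proof in~\cite{HUVV}, which is the only earlier one we know for $p<1$, runs two renormalization schemes, one for each regime. Each needs decoupling estimates in space and in time, the latter obtained by refining the sprinkling coupling of Baldasso and Teixeira~\cite{BT}. For survival, the bottom scale requires a further coupling with a branching random walk, which is analyzed through branching Brownian motion. Renormalization with sprinkling is also the method of the recent work~\cite{BHO} on epidemics in the zero-range process. The proof below has no induction on scales, no decoupling inequality and neither of these couplings. Scales appear once, as the terms of a sum, in an estimate that serves both regimes.

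That estimate, Proposition~\ref{prop_bad}, is of a type introduced by Kesten and Sidoravicius~\cite{KS} for independent walks; see also Gracar and Stauffer~\cite{GS}. Its closest precedent is due to dos Santos~\cite{dS}, who carried the scheme of~\cite{KS} over to the exclusion process by means of Liggett's comparison inequality. From these works we take the idea of charging each atypical point to a scale and counting along paths one scale at a time. We implement it with a telescoping sum of conditional expectations, a device familiar from the theory of dependent sequences~\cite{McL}, instead of a hierarchy of blocks. Lemma~\ref{lem_count} is a crude version of the bounds for greedy lattice animals~\cite{CGGK}; compare~\cite[Section~4]{dS}.

The extinction argument is in the spirit of the bound on the quenched Lyapunov exponent in~\cite{EHM}. Compactly supported subsolutions, as in Lemma~\ref{lem_test}, are classical for reaction-diffusion equations~\cite{AW}, and the contour is the usual one of oriented percolation~\cite[Section~10]{Dur}. From~\cite{HUVV} we keep the graphical construction, the first moment bound in Lemma~\ref{lem_together}, and the idea of following only a small power of $\sfv$ infected particles, so that they seldom try to infect one another.

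\subsection{Ideas of proof}
Since $\theta$ is non-decreasing in $\lambda$, it suffices to show that, for fixed $\lambda$ and $p$,
\begin{align}
2dp\lambda<1\quad&\Longrightarrow\quad\theta(\lambda,\sfv,p)=0\ \text{ for all large }\sfv;\label{eq_ext}\\
2dp\lambda>1\quad&\Longrightarrow\quad\theta(\lambda,\sfv,p)>0\ \text{ for all large }\sfv.\label{eq_surv}
\end{align}
We cut time into windows of length $\tau$, with $1/\sfv\ll\tau\ll1$. Within a window a particle meets many others, but is unlikely to recover or transmit more than once.
\smallskip

\textbf{The environment} (Section~\ref{s_bad}). Roughly, a space-time point is good if the stirring trajectory issued from it sees a density close to $p$ among its neighbors during the next window. We predict this density from the configuration $2^k-1$ windows earlier. The predictions tend to $p$, so where the density is atypical, two consecutive predictions differ. For fixed $k$, such a difference is so unlikely that a union bound handles all paths at once.
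\smallskip

\textbf{Extinction} (Section~\ref{s_ext}). Given the particles and their motion, an infection at a good point has at most $e^{-c\tau}$ descendants on average after one window, and one at a bad point has at most $e^{C\tau}$. Bad points are too scarce to compensate for the loss.
\smallskip

\textbf{Survival} (Sections~\ref{s_prop} and~\ref{s_surv}). We weigh the infected particles with a bump function of width of order $\sqrt\sfv$. If the weight exceeds a threshold and the nearby points are good, then it is very likely to exceed the threshold one window later, even after the bump is moved by one site. Extinction would produce a contour along which such steps fail often, and this is excluded by the same count along paths.

\subsection{Notation}
We use $|\cdot|$ for both the Euclidean norm and cardinality, $\|\cdot\|_1$ for the $\ell^1$ norm, and $x\sim y$ for adjacency. Let $B_x(r):=\{y\in\ZZ^d:|y-x|\le r\}$, $\sfe:=(1,0,\dots,0)$ and $\langle f,g\rangle:=\sum_{x\in\ZZ^d}f(x)g(x)$. Sets are identified with their indicators. Constants $c,C,C_m>0$ may change from line to line. They may depend on $d,\lambda,p$ and the number $\varepsilon$ chosen below, but not on $\sfv$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\sfv\to\infty$, uniformly in sites, times and configurations. From Section~\ref{s_bad} on, every statement is for $\sfv$ large enough, depending only on $d,\lambda,p,\varepsilon$.

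\section{Preliminary constructions and tools}

\subsection{Random walk estimates}
Let $(Y_t)$ be the walk on $\ZZ^d$ that starts at $0$ and jumps to each neighbor at rate $\sfv$, and let $P_tf(x):=\EE f(x+Y_t)$. The operators $P_t$ are symmetric. The coordinates of $Y_t$ are independent and symmetric, with variance $2\sfv t$. We use the standard bounds
\begin{equation}\label{eq_rw}
\max_y\PP(Y_t=y)\le C(\sfv t)^{-1/2},\qquad
\EE\sup_{s\le t}|Y_s|^m\le C_m(\sfv t)^{m/2},
\end{equation}
the first for $t>0$ and the second for $\sfv t\ge1$.

\subsection{The interchange process}
Each edge carries an independent Poisson process of \emph{jump marks} on $\RR$, of rate $\sfv$. The \emph{trajectory} $t\mapsto\Phi(x,s,t)$, $t\in\RR$, is at $x$ at time $s$ and crosses every jump mark it meets. Forwards in time it is a copy of the walk above, and $\Phi(\cdot,s,t)$ is a permutation of $\ZZ^d$. The interchange process started from $\eta_0\in\{0,1\}^{\ZZ^d}$ is defined by $\eta_t(\Phi(x,0,t))=\eta_0(x)$.

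If $\eta_0$ is deterministic and $t\ge0$, then $\EE\eta_t=P_t\eta_0$, and Liggett's inequality states that
\begin{equation}\label{eq_liggett}
\EE\prod_{x\in A}\eta_t(x)\le\prod_{x\in A}\EE\eta_t(x)\qquad\text{for every finite }A\subset\ZZ^d;
\end{equation}
see~\cite[Chapter~VIII, Theorem~1.1 and Proposition~1.7]{Lig}, or~\cite{And}. It also applies to $1-\eta_t$, which is again an interchange process. As is well known~\cite{PS}, such inequalities yield Chernoff bounds.

\begin{lemma}[Concentration]\label{lem_conc}
Let $\eta\in\{0,1\}^{\ZZ^d}$ either have independent coordinates, or be the state at a fixed time of an interchange process with deterministic initial state. Let $W:\ZZ^d\to[0,\sigma]$ be summable, with $\EE\langle W,\eta\rangle\le m$. Then, for $\delta\in(0,1]$ and either choice of sign,
\[
\PP\bigl(\pm(\langle W,\eta\rangle-\EE\langle W,\eta\rangle)\ge\delta m\bigr)\le\exp\{-\delta^2m/(4\sigma)\}.
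\]
\end{lemma}

\begin{proof}
Let $b:=\pm\delta/(2\sigma)$. Each $e^{bW(x)\eta(x)}$ is an affine function, with non-negative coefficients, of $\eta(x)$ if $b>0$ and of $1-\eta(x)$ if $b<0$. Expanding finite products, applying~\eqref{eq_liggett} or independence, and passing to the limit, we get
\[
\EE e^{b\langle W,\eta\rangle}\le\prod_x\bigl(1+(e^{bW(x)}-1)\EE\eta(x)\bigr)
\le\exp\{b\,\EE\langle W,\eta\rangle+b^2\sigma m\},
\]
because $e^u-1\le u+u^2$ for $|u|\le1$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}[Time spent together]\label{lem_together}
For $x,y\in\ZZ^d$, $t>0$ and integers $m\ge1$,
\[
\EE\Bigl[\Bigl(\int_0^t\one\{\Phi(x,0,s)\sim\Phi(y,0,s)\}\,\mathrm ds\Bigr)^m\Bigr]\le C_m(t/\sfv)^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $h:=P_s\one_{\{x,y\}}$. By~\eqref{eq_liggett} and~\eqref{eq_rw}, the two trajectories are adjacent at time $s$ with probability at most $\sum_{u\sim u'}h(u)h(u')\le C(\sfv s)^{-1/2}$. This settles $m=1$, uniformly in $x,y$. In general, write the $m$-th power as $m!$ times an integral over $s_1<\dots<s_m$. Integrating out $s_m,\dots,s_1$ in turn with the Markov property of the pair gives the bound with $C_m=m!\,C_1^m$.
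\end{proof}

\subsection{The interchange-and-contact process}
Add independent Poisson processes of \emph{recovery marks}, of rate $1$ at each site, and of \emph{transmission marks}, of rate $\lambda$ on each oriented edge. Given the jump marks, the recovery marks on each trajectory and the transmission marks from each trajectory to each other one are independent Poisson processes. The former have rate $1$, and the latter have rate $\lambda$ while the two trajectories are adjacent.

Let $\xi_0$ have the Bernoulli($p$) product law, independently of the marks, and define the occupied sites at all times $t\in\RR$ by $\xi_t(\Phi(x,0,t))=\xi_0(x)$. Permutations preserve the product law, so each $\xi_t$ has this law and is independent of the marks. Let $\cF_t$ be generated by $\xi_t$ and the marks up to time $t$. This is a filtration, and the marks after time $t$ are independent of $\cF_t$. Let $\cG$ be generated by $\xi_0$ and all the jump marks.

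An \emph{infection path} runs forwards in time along trajectories, may change trajectory by following a transmission mark, touches no recovery mark, and visits only occupied space-time points. Given $I_0\subset\xi_0$, the infected set $I_t$ consists of the endpoints at time $t$ of the infection paths from $I_0\times\{0\}$. In particular,
\begin{equation}\label{eq_theta}
\PP\bigl(\text{infection paths from $(0,0)$ reach every time $t>0$}\bigr)=p\,\theta(\lambda,\sfv,p).
\end{equation}
Each trajectory emits transmission marks at rate $2d\lambda$. Hence, if $Z_j$ counts the infection paths of duration $t$ from a given point that use exactly $j$ transmission marks, then
\begin{equation}\label{eq_paths}
\EE[Z_j\mid\cG]\le(2d\lambda t)^j/j!.
\end{equation}
It follows that $I_t$ is almost surely finite when $I_0$ is.

\section{Scarcity of bad points along paths}\label{s_bad}

Fix $\varepsilon\in(0,1)$ and set
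\[
\tau:=\sfv^{-1/20},\qquad r:=\sfv^{0.49}.
\]
Note that $\sfv^{1/3}\ll\sqrt{\sfv\tau}\ll r\ll\sqrt\sfv$, each ratio being a power of $\sfv$. For $n\in\ZZ$, \emph{window~$n$} is the interval $[n\tau,(n+1)\tau]$. When $n$ is understood, we write $X^y_s:=\Phi(y,n\tau,n\tau+s)$ for $0\le s\le\tau$. To a point $z=(x,n)\in\ZZ^{d+1}$ we attach the weights and the density
\[
w_z(y):=\frac1{2d\tau}\int_0^\tau\one\{X^x_s\sim X^y_s\}\,\mathrm ds,\qquad
\rho(z):=\langle w_z,\xi_{n\tau}\rangle.
\]
At each time a trajectory is adjacent to exactly $2d$ others, so
\begin{equation}\label{eq_stoch}
\sum_yw_{(x,n)}(y)=1=\sum_xw_{(x,n)}(y).
\end{equation}

\begin{definition}[Regular, good and bad points]
The point $z=(x,n)$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $X^x$, and every $X^y$ which is adjacent to $X^x$ at some time of window $n$, stay in $B_x(r)$ throughout this window;
\item[(R2)] $w_z(y)\le\sfv^{-1/3}$ for all $y$.
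\end{itemize}
It is \emph{good} if it is regular and $|\rho(z)-p|\le\varepsilon$, and \emph{bad} otherwise. The set of bad points is denoted by $\cB$; it is $\cG$-measurable.
\end{definition}

\begin{definition}[Excess]
A \emph{lattice path} is a finite nearest-neighbor path $\gamma$ in $\ZZ^{d+1}$ that starts at the origin. It may revisit points and go backwards in time. Its number of steps is $|\gamma|\ge0$. For $F\subset\ZZ^{d+1}$ and $R>0$, let
\[
\ex_R(F):=\sup_\gamma\bigl(|F\cap\gamma|-|\gamma|/R\bigr)\ \ge0,
\]
where $|F\cap\gamma|$ is the number of distinct points of $F$ visited by $\gamma$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq_subadd}
\ex_R\Bigl(\bigcup_iF_i\Bigr)\le\sum_i\ex_{R_i}(F_i)\qquad\text{whenever}\quad\sum_i\frac1{R_i}\le\frac1R.
\end{equation}
This section is devoted to the following estimate.

\begin{proposition}\label{prop_bad}
We have $\EE[\ex_{\sfv^2}(\cB)]\le\sfv^{-2}$.
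\end{proposition}

\subsection{Sparse sets}
Let $a:=(d+3)^2$ and let $R\ge3$ be an integer. Call a random set $F\subset\ZZ^{d+1}$ \emph{$R$-sparse} if
\[
\PP(S\subset F)\le R^{-a|S|}\quad\text{for every finite $S$ contained in a coset of }R\ZZ^{d+1}.
\]

\begin{lemma}[Counting along paths]\label{lem_count}
If $F$ is $R$-sparse, then $\EE[\ex_R(F)]\le1/R$.
\end{lemma}

\begin{proof}
Put $D:=d+1$ and $\ell:=R^{D+1}$. Let $E_m$ be the event that $F$ contains distinct points $z_1,\dots,z_m$ of a single coset with $\sum_{i=1}^m\|z_i-z_{i-1}\|_1\le\ell m$, where $z_0:=0$. The number of sequences obeying this inequality is at most
\[
e^m\Bigl(\sum_{j\in\ZZ}e^{-|j|/\ell}\Bigr)^{Dm}\le\bigl(e(3\ell)^D\bigr)^m\le R^{(D+1)^2m}.
\]
Since $a=(D+2)^2$, we obtain $\PP(E_m)\le R^{-(2D+3)m}$.

Suppose that $|F\cap\gamma|>|\gamma|/R$, and let $m\ge1$ be the largest number of points of $F\cap\gamma$ in one coset. Then $|F\cap\gamma|\le R^Dm$, and so $|\gamma|\le\ell m$. Listing these $m$ points in order of first visit shows that $E_m$ occurs. Therefore
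\[
\EE[\ex_R(F)]\le R^D\sum_{m\ge1}m\,\PP(E_m)\le1/R.\qedhere
\]
\end{proof}

We will cover $\cB$ by sets that are sparse for the values
\[
R_k:=2^k\lceil5\sfv^2\rceil,\qquad k\ge0.
\]

\subsection{Irregular points}

\begin{lemma}\label{lem_irregular}
The set of points that are not regular is $R_0$-sparse.
\end{lemma}

\begin{proof}
Let $\Delta_y:=\sup_{s\le\tau}|X^y_s-y|$, and suppose that $\Delta_y\le\frac15\max(r,|y-x|)$ for all $y$. If $X^y$ is ever adjacent to $X^x$, then $|y-x|\le\Delta_x+\Delta_y+1$, which forces $|y-x|\le r/2$. Hence (R1) holds. Under (R1), condition (R2) can fail only for $y\in B_x(r)$. By~\eqref{eq_rw}, Lemma~\ref{lem_together} and Markov's inequality, for each $m>d$,
\[
\PP(z\text{ is not regular})\le C_mr^d\Bigl(\frac{\sqrt{\sfv\tau}}r\Bigr)^m+C_mr^d\Bigl(\frac{\sfv^{1/3}}{\sqrt{\sfv\tau}}\Bigr)^m.
\]
For a large fixed $m$, this is at most $R_0^{-a}$.

To decide whether $(x,n)$ is regular, follow $X^x$, then follow forwards and backwards each trajectory found next to it, and stop as soon as one of them is outside $B_x(r)$. This inspects only the jump marks of window $n$ within $B_x(r+2)$. Distinct points of a coset of $R_0\ZZ^{d+1}$ are therefore regular independently of each other.
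\end{proof}

\subsection{Telescoping the density}
For $z=(x,n)$ and $k\ge0$, define
\[
t_k:=(2^k-1)\tau,\qquad\rho_k(z):=\langle P_{t_k}w_z,\xi_{n\tau-t_k}\rangle,\qquad\varepsilon_k:=\frac\varepsilon{2(k+1)^2}.
\]
Then $\rho_0=\rho$. As $\xi_{n\tau-t_k}$ is a Bernoulli field independent of $w_z$, \eqref{eq_stoch} and~\eqref{eq_rw} give
\[
\EE[(\rho_k(z)-p)^2]\le\EE\|P_{t_k}w_z\|_\infty\le C(\sfv t_k)^{-1/2}\xrightarrow{k\to\infty}0.
\]
Thus $|\rho(z)-p|\le\sum_k|\rho_k(z)-\rho_{k+1}(z)|$ almost surely. Since $\sum_k\varepsilon_k<\varepsilon$, almost surely every regular bad point belongs to one of the sets
\[
F_k^\pm:=\{z\text{ regular}:\ \pm(\rho_k(z)-\rho_{k+1}(z))>\varepsilon_k\}.
\]

\begin{lemma}\label{lem_scale}
For every $k\ge0$, the sets $F_k^+$ and $F_k^-$ are $R_k$-sparse.
\end{lemma}

\begin{proof}
Let $S$ be a finite subset of a coset of $R_k\ZZ^{d+1}$. The event $\{(x,n')\in F_k^\pm\}$ belongs to $\cF_{(n'+1)\tau}$, which is contained in $\cF_{n\tau-t_{k+1}}$ when $n'\le n-R_k$. By successive conditioning, it is enough to treat $S\subset\ZZ^d\times\{n\}$ and prove that
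\begin{equation}\label{eq_layer}
\PP(S\subset F_k^\pm\mid\cF_{n\tau-t_{k+1}})\le R_k^{-a|S|}.
\end{equation}
Condition also on the jump marks of window $n$. They determine the $w_z$ and which points of $S$ are regular; we may assume that all are. Under this conditioning, $\eta:=\xi_{n\tau-t_k}$ is an interchange process run for time $t_{k+1}-t_k$ from the known state $\xi_{n\tau-t_{k+1}}$. With $W:=\sum_{z\in S}P_{t_k}w_z$, the variable $\langle W,\eta\rangle=\sum_{z\in S}\rho_k(z)$ thus has conditional mean $\sum_{z\in S}\rho_{k+1}(z)\le|S|$.

We claim that $W\le\sigma:=2\sfv^{-1/3}2^{-k/2}$. Each term of $W$ is at most $\sigma/2$, by (R2) if $k=0$ and by~\eqref{eq_rw} if $k\ge1$. Fix a site $y$. By (R1), the $w_z$ have disjoint supports, at most one of which meets $B_y(R_k/3)$. The others together contribute to $W(y)$ at most
\[
\PP(|Y_{t_k}|>R_k/3)\le18d\,\sfv t_k/R_k^2\le\sigma/2,
\]
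and the claim follows.

Lemma~\ref{lem_conc}, with $m=|S|$ and $\delta=\varepsilon_k$, bounds the probability in~\eqref{eq_layer} by
\[
\exp\bigl\{-c\,\sfv^{1/3}2^{k/2}(k+1)^{-4}|S|\bigr\}.
\]
Since $\log R_k\le C(k+\log\sfv)$, this proves~\eqref{eq_layer} for all $k$ simultaneously when $\sfv$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_bad}]
The set $\cB$ is covered by the irregular points and the sets $F_k^\pm$, and
\[
\frac1{R_0}+\sum_{k\ge0}\frac2{R_k}=\frac5{R_0}\le\sfv^{-2}.
\]
Combine~\eqref{eq_subadd} with Lemmas~\ref{lem_count}, \ref{lem_irregular} and~\ref{lem_scale}.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}: extinction}\label{s_ext}

Assume that $2dp\lambda<1$, and choose $\varepsilon$ so that $2d\lambda(p+\varepsilon)<1$. Let $q_n(x,y)$ be the conditional probability, given $\cG$, that an infection path leads from $(x,n\tau)$ to $(y,(n+1)\tau)$.

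\begin{lemma}[One window below the threshold]\label{lem_sub}
For all $z=(x,n)$,
\[
\sum_yq_n(x,y)\le\exp\{-c\tau+C\tau\one_{\cB}(z)\}.
\]
\end{lemma}

\begin{proof}
The sum is at most the conditional expected number of infection paths from $(x,n\tau)$ that cross the window. By~\eqref{eq_paths} this never exceeds $e^{2d\lambda\tau}$. Paths with no transmission contribute at most $e^{-\tau}$, paths with one transmission at most $2d\lambda\tau\rho(z)$, and the others $O(\tau^2)$. For good $z$ the total is at most $1-(1-2d\lambda(p+\varepsilon))\tau+O(\tau^2)\le e^{-c\tau}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq_ext}]
Fix a large $\sfv$. An infection path from $(0,0)$ to time $n\tau$ is called \emph{fast} if it makes at least $j:=\lceil\sfv n\rceil$ jumps, and \emph{slow} otherwise. By~\eqref{eq_theta}, it suffices to show that the probability that a path of either kind exists tends to $0$ as $n\to\infty$.

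The first $j$ jumps of a fast path form a nearest-neighbor walk from $0$, with a jump or transmission mark for each step, at increasing times in $[0,n\tau]$. The expected number of such marked walks is
\[
(2d(\sfv+\lambda)n\tau)^j/j!\le(C\tau)^j\xrightarrow{n\to\infty}0.
\]

If a slow path is at $x_i$ at time $i\tau$, then $x_0=0$ and $\sum_{i<n}\|x_{i+1}-x_i\|_1\le\sfv n$. For any such sequence, the points $(x_i,i)$ lie on a lattice path with at most $2\sfv n$ steps, so at most $\ex_{\sfv^2}(\cB)+2n/\sfv$ of them are bad. Given $\cG$, different windows are independent, and $q_i$ becomes substochastic when divided by the bound in Lemma~\ref{lem_sub}. Summing over these sequences, we get
\begin{align*}
\PP(\text{a slow path exists}\mid\cG)&\le\sum_{(x_i)}\prod_{i<n}q_i(x_i,x_{i+1})\\
&\le\exp\bigl\{-c\tau n+C\tau(\ex_{\sfv^2}(\cB)+2n/\sfv)\bigr\}.
\end{align*}
The excess is almost surely finite by Proposition~\ref{prop_bad}, so for $\sfv>2C/c$ this tends to $0$ almost surely. Bounded convergence finishes the proof.
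\end{proof}

\section{Propagation above the mean-field threshold}\label{s_prop}

From now on $2dp\lambda>1$. Choose $\varepsilon$ so that $\beta:=2d\lambda(p-\varepsilon)-1>0$, and set
\[
\kappa:=\frac\beta{(2d+2)^2},\qquad L:=\sqrt{\sfv/\kappa},\qquad N:=\sfv^{1/4},\qquad
\phi_u(x):=\Bigl(1-\frac{|x-u|^2}{L^2}\Bigr)_+^2.
\]
The function $\phi_u$ takes values in $[0,1]$, vanishes outside $B_u(L)$, and is $(4/L)$-Lipschitz. We start the infection from $I_0:=\xi_0\cap B_0(L)$.

\begin{definition}[Active points and defects]
A point $(u,n)\in\ZZ^{d+1}$ is \emph{active} if $n\ge0$ and $\langle\phi_u,I_{n\tau}\rangle\ge N$. It is a \emph{defect} if it is active, but at least one of $(u\pm\sfe,n+1)$ is not. Let $\cD$ be the set of defects $(u,n)$ for which all points of $B_u(L)\times\{n\}$ are good.
\end{definition}

\begin{proposition}\label{prop_defects}
The set $\cD$ is $\lceil\sfv^2\rceil$-sparse.
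\end{proposition}

We first compute the effect of the motion on $\phi_u$. The loss $\beta\tau\phi_u$ in the next lemma will be repaid by the surplus of transmissions over recoveries. What remains is a gain of order $\tau$ per particle, even at the edge of the support.

\begin{lemma}[Test function]\label{lem_test}
For $x\in B_u(L)$,
\[
P_\tau\phi_u(x)\ge(1-\beta\tau)\phi_u(x)+3\kappa\tau-o(\tau).
\]
\end{lemma}

\begin{proof}
Take $u=0$, and write $\psi:=1-|x|^2/L^2\ge0$, $U:=-2x\cdot Y_\tau/L^2$ and $V:=|Y_\tau|^2/L^2$. For every real $s$ we have $(\psi+s)_+^2\ge\psi^2+2\psi s+s_+^2$. Together with the convexity of $s\mapsto s_+^2$, this gives
\[
\phi_0(x+Y_\tau)=(\psi+U-V)_+^2\ge\psi^2+2\psi(U-V)+U_+^2-2U_+V.
\]
By symmetry, $\EE U=0$ and $\EE U_+^2=\frac12\EE U^2=4(1-\psi)\kappa\tau$. Moreover $\EE V=2d\kappa\tau$, and $\EE[U_+V]=O(\tau^{3/2})$ by~\eqref{eq_rw}. Hence
\[
P_\tau\phi_0(x)\ge\psi^2+4\kappa\tau-(4d+4)\kappa\psi\tau-o(\tau).
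\]
Finally, $(4d+4)\kappa\psi=2\sqrt{\beta\kappa}\,\psi\le\beta\psi^2+\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_defects}]
Let $R:=\lceil\sfv^2\rceil$. The event $\{(u,n)\in\cD\}$ belongs to $\cF_{(n+1)\tau}$. By successive conditioning, it suffices to prove that
\begin{equation}\label{eq_goal}
\PP(S\times\{n\}\subset\cD\mid\cF_{n\tau})\le R^{-a|S|}
\end{equation}
for every finite non-empty $S$ in a coset of $R\ZZ^d$. We work conditionally on $\cF_{n\tau}$, and may assume that all points of $S\times\{n\}$ are active.

Let $f:=\sum_{u\in S}\phi_u$ and $g:=(f-4/L)_+$. The summands have disjoint supports, so $f\le1$ and $f$ is $(4/L)$-Lipschitz. On $B_u(L)$ we have $g\le\min(\phi_{u+\sfe},\phi_{u-\sfe})$.

For each $u\in S$, select by a fixed rule $M:=\lceil N/(\kappa\tau)\rceil$ sites of $I_{n\tau}\cap B_u(L)$, or all of them if there are fewer. Let $A$ be the set of selected sites. Checking the two cases in each ball gives
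\begin{equation}\label{eq_A}
|A|\ge N|S|,\qquad\sum_{x\in A}(f(x)+\kappa\tau)\ge N|S|.
\end{equation}
Let $G$ be the event that all points of $A\times\{n\}$ are good. Then
\begin{equation}\label{eq_incl}
\{S\times\{n\}\subset\cD\}\subset G\cap\{\langle g,I_{(n+1)\tau}\rangle<N|S|\}.
\end{equation}

Let $A'$ consist of the $x\in A$ for which $X^x$ meets no recovery mark in window $n$. Let $A''$ consist of the $y\in\xi_{n\tau}\setminus A$ for which $X^y$ meets no recovery mark in this window and receives in it a transmission mark from some $X^x$ with $x\in A'$. The trajectories from $A'\cup A''$ end at distinct infected sites. Consider the sums
\[
\Sigma_1:=\sum_{x\in A}g(X^x_\tau),\qquad
\Sigma_2:=\sum_{x\in A'}\bigl(g(X^x_\tau)+(1+\beta)\tau f(x)\bigr),\qquad
\Sigma_3:=\sum_{y\in A''}g(X^y_\tau).
\]
We reveal first the jump marks, then $A'$, then $A''$. Let $m_i$ be the conditional mean of $\Sigma_i$ just before stage $i$.
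\smallskip

\textbf{Motion.} The set $\{X^x_\tau:x\in A\}$ is an interchange process started from $A$. Since $g\ge\phi_u-4/L$ for each $u\in S$ and $1/L=o(\tau)$, Lemma~\ref{lem_test} gives
\begin{equation}\label{eq_m1}
m_1=\sum_{x\in A}P_\tau g(x)\ge\sum_{x\in A}\bigl((1-\beta\tau)f(x)+3\kappa\tau-o(\tau)\bigr).
\end{equation}

\textbf{Recoveries.} The sites of $A$ belong to $A'$ independently with probability $e^{-\tau}$, so
\begin{equation}\label{eq_m2}
m_2=e^{-\tau}\Bigl(\Sigma_1+(1+\beta)\tau\sum_{x\in A}f(x)\Bigr).
\end{equation}

\textbf{Transmissions.} Let $\mu(y):=2d\lambda\tau\sum_{x\in A'}w_{(x,n)}(y)$, which is at most $2d\lambda\tau$ by~\eqref{eq_stoch}. The sites $y\in\xi_{n\tau}\setminus A$ belong to $A''$ independently, with probabilities
\[
e^{-\tau}(1-e^{-\mu(y)})=(1-o(1))\mu(y).
\]
Suppose that $G$, which is decided at the first stage, occurs, and let $x\in A'$. By (R1), the support of $w_{(x,n)}$ contains at most $M$ sites of $A$, and every $y$ in this support satisfies $g(X^y_\tau)\ge f(x)-4(r+1)/L=f(x)-o(1)$. By goodness, (R2) and $M=O(\sfv^{3/10})$,
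\[
\sum_{y\in\xi_{n\tau}\setminus A}w_{(x,n)}(y)\ge p-\varepsilon-M\sfv^{-1/3}=p-\varepsilon-o(1).
\]
Recalling that $2d\lambda(p-\varepsilon)=1+\beta$, we conclude that
\begin{equation}\label{eq_m3}
m_3\ge(1+\beta)\tau\sum_{x\in A'}f(x)-o(\tau)|A|\qquad\text{on }G.
\end{equation}

\textbf{Conclusion.} At each stage the weights are at most $2$ and $m_i\le2|A|$; for $i=3$ use $\sum_y\mu(y)\le2d\lambda\tau|A|$. Apply Lemma~\ref{lem_conc} three times, with $\sigma=2$, $m=2|A|$ and $\delta=\kappa\tau/4$. Outside an event of probability at most $3\exp\{-\kappa^2\tau^2|A|/64\}$, we have
\[
\Sigma_i\ge m_i-\tfrac12\kappa\tau|A|,\qquad i=1,2,3.
\]
If these inequalities hold and $G$ occurs, then~\eqref{eq_m3}, \eqref{eq_m2}, \eqref{eq_m1} and~\eqref{eq_A}, in this order, give
\begin{align*}
\langle g,I_{(n+1)\tau}\rangle&\ge\sum_{x\in A'}g(X^x_\tau)+\Sigma_3
\ \ge\ \Sigma_2-\bigl(\tfrac12\kappa\tau+o(\tau)\bigr)|A|\\
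&\ge e^{-\tau}\sum_{x\in A}\bigl((1+\tau)f(x)+3\kappa\tau\bigr)-\bigl(\tfrac32\kappa\tau+o(\tau)\bigr)|A|\\
&\ge\sum_{x\in A}(f(x)+\kappa\tau)\ \ge\ N|S|.
\end{align*}
By~\eqref{eq_incl} and~\eqref{eq_A}, the probability in~\eqref{eq_goal} is therefore at most $3\exp\{-c\tau^2N|S|\}$. As $\tau^2N=\sfv^{3/20}$, this is at most $R^{-a|S|}$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}: survival}\label{s_surv}

We keep the setting of Section~\ref{s_prop}.

\begin{lemma}[Contour]\label{lem_contour}
If the origin is active and there are only finitely many active points, then $\ex_{\sfv^2/2}(\cB\cup\cD)\ge1/2$.
\end{lemma}

\begin{proof}
Let $\LL:=\{(m\sfe,n):m,n\in\ZZ,\ m+n\text{ even}\}$, with unoriented edges between $(u,n)$ and $(u\pm\sfe,n+1)$. This is a rotated square lattice. Let $\cC$ be the connected component of the origin among the active points of $\LL$. Since $\cC$ is finite, the edges joining it to the infinite component of $\LL\setminus\cC$ are those crossed by a dual circuit around $\cC$ (see~\cite[Section~11.2]{Gri}). Let $\ell$ be their number. Each has an inner endpoint in $\cC$ and an inactive outer endpoint. The origin is an inner endpoint, because no point with $n<0$ is active.

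A circuit makes equally many steps in opposite directions. Hence, for exactly $\ell/2$ of these edges, the outer endpoint is later than the inner one, which is then a defect. A defect accounts for at most two such edges, so the inner endpoints include $j\ge\ell/4$ distinct defects. Inner endpoints of consecutive edges lie on a common face of $\LL$, so their $\ell^1$ distance is at most $2$. Thus a lattice path with at most $2\ell\le8j$ steps visits all $j$ defects.

To each of these defects $(u,n)$ assign a point of $\cB\cup\cD$ in $B_u(L)\times\{n\}$: the defect itself if it lies in $\cD$, and a bad point otherwise. No point is assigned more than $2L+1\le3L$ times, so the number $h$ of distinct assigned points satisfies $h\ge1$ and $j\le3Lh$. Adding a detour of at most $2dL$ steps for each of them, we obtain a lattice path with at most $(24+2d)Lh$ steps that visits $h$ points of $\cB\cup\cD$. The excess is therefore at least $h(1-CL/\sfv^2)\ge1/2$.
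\end{proof}

\begin{proof}[Proof of~\eqref{eq_surv}]
By~\eqref{eq_subadd}, Lemma~\ref{lem_count} and Propositions~\ref{prop_bad} and~\ref{prop_defects},
\[
\EE[\ex_{\sfv^2/2}(\cB\cup\cD)]\le2\sfv^{-2}.
\]
If the infection dies out, then almost surely only finitely many points are active. Lemma~\ref{lem_contour} and Markov's inequality give
\[
\PP(\text{the origin is active and the infection dies out})\le4\sfv^{-2}.
\]
Since $\langle\phi_0,I_0\rangle\ge\frac12|\xi_0\cap B_0(L/2)|$ and $N=o(L)$, the origin is active with probability tending to $1$, by the law of large numbers. For large $\sfv$, the infection started from $I_0$ thus survives with positive probability. When it does, the infection paths from a single site of $B_0(L)$ reach every time. By translation invariance and~\eqref{eq_theta},
\[
0<\PP(I_t\ne\varnothing\text{ for all }t\ge0)\le|B_0(L)|\,p\,\theta(\lambda,\sfv,p).
\]
This proves~\eqref{eq_surv}, and with it Theorem~\ref{thm_main}.
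\end{proof}

\end{document}
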